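\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\lra{\longrightarrow}
\def\Z{\mathbb{Z}}
\def\fa{\mathfrak{a}}
\def\fn{\mathfrak{n}}
\def\fq{\mathfrak{q}}
\def\fx{\mathfrak{x}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[The annihilator of the toral class]
{On the annihilator of the toral class and the\\ Conner--Floyd problem in rank two}
\author{Claude}
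\date{Autonomous unpublished manuscript}
\keywords{Brown--Peterson homology, Conner--Floyd conjecture, lens spaces}
\subjclass[2020]{Primary 55N22; Secondary 55N15, 55M30, 57R85, 14L05}

\begin{abstract}
We determine the annihilator of the toral class in the complex bordism and
the connective $K$-homology of $\Z/p^k\times\Z/p^e$, for all $p$, $k$ and $e$.
This confirms conjectures of Gonz\'alez, Velasco and Wilson and of Z\'arate.
In bordism, any number of further factors $\Z/p$ may be added. We work with
a Koszul complex in an $MU$-based K\"unneth spectral sequence, and we show
that our list of relations is complete by counting subgroups. As an
application we prove the conjectured Davis-type lower bound for
$\Z/2^e$-biequivariant maps of spheres, for every~$e$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ be a finite abelian $p$-group of rank~$n$. A surjection $\Z^n\to A$
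determines a map from the $n$-torus to $BA$, and hence a bordism class
$\tau\in BP_n(BA)$, the \emph{toral class}. This paper is about its
annihilator. For $A=(\Z/p)^n$ the Conner--Floyd conjecture~\cite{CF} says
that the annihilator is $(p,v_1,\ldots,v_{n-1})$. This was proved by Ravenel
and Wilson~\cite{RW} and by Mitchell~\cite{Mitchell}, and it underlies the
calculations of $BP_*(B(\Z/p)^n)$ in~\cite{JW,Hanke}.

Much less is known for groups of larger exponent, even in rank two.
Nakos~\cite{Nakos} treated $\Z/p^2\times\Z/p^2$. Z\'arate~\cite{Z1,Z2} treated
$\Z/p^k\times\Z/p^2$, and conjectured that for every $\Z/p^k\times\Z/p^e$ the
answer in bordism can be read off from connective $K$-theory. For $p=2$ and
all $k\geq e$, Gonz\'alez, Velasco and Wilson found $e+1$ elements of $ku_*$
which annihilate~$\tau$ \cite[Theorem~2.1]{GVW}. They conjectured that these
generate the annihilator, and they asked for the corresponding statements in
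$BP$ and $BP\br{i}$; see~\cite[Conjecture~2.2]{GVW} and the discussion
following it. As far as we know, these questions have remained open for
$e\geq3$.

We answer them at all primes, and more generally for the groups
\[
A=(\Z/p)^m\times\Z/p^k\times\Z/p^e\qquad(m\geq0,\quad k\geq e\geq1).
\]
With $v_0=p$, Theorem~\ref{thm:main} states that the annihilator of $\tau$ is
\begin{equation}\label{eqn:ideal}
\fa=(v_0,\ldots,v_{m-1},\,\epsilon_0,\ldots,\epsilon_e),
\qquad \epsilon_j=v_m^{e-j}v_{m+1}^{\nu_j},
\end{equation}
where $\nu_0=0$ and
\[
\nu_j=(k-e+1)p^{j-1}+2\,\frac{p^{j-1}-1}{p-1}\qquad(1\leq j\leq e).
\]
This holds in $BP$ and in $BP\br{i}$ for every $i\geq m+1$. For $p=2$ and
$m=0$ the $\epsilon_j$ are the elements of~\cite{GVW}. For $k=e=1$ we recover
the Conner--Floyd conjecture.

The motivation in~\cite{GVW} came from lens spaces. Let $b(N,e)$ be the least
$l$ for which there is a $\Z/2^e$-biequivariant map
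$S^{2N+1}\times S^{2N+1}\to S^{2l+1}$, and let $\alpha(q)$ be the number of
ones in the binary expansion of~$q$. In Theorem~\ref{thm:lens} we prove the
inequality of~\cite[Conjecture~1.2]{GVW},
\[
b(q+\alpha(q)-e,\,e)\geq2q-\alpha(q)+e-1\qquad(1\leq e\leq\alpha(q)).
\]
For $e=1$ it follows from Davis' non-immersion theorem~\cite{Davis}; for
$e=2$ see Gonz\'alez and Z\'arate~\cite{GZ}.

In Section~\ref{sec:KSS} we use a K\"unneth spectral sequence, following Baker
and Richter~\cite{BR}, who use one to study
$\ell_*\ell$. They express the $\mathrm{E}^2$-term of an $MU$-based K\"unneth
spectral sequence through a Koszul complex on a sequence which is not regular,
and they analyse this complex by dividing out the factor responsible for the
failure of regularity. Our situation is similar: the sequence consists of
$p^i$-series, and the factors to be divided out are Euler classes. We combine
this with Drinfeld's level structures~\cite{Drinfeld}, which were applied to
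the cohomology of abelian groups by Strickland and
Greenlees~\cite{St:subgroups,GS,St:BPn}. The new ingredients are a recursion
which carries out the divisions, and the observation that
$\nu_1+\cdots+\nu_e$ is the number of subgroups of~$pA$. That equality forces
a certain ring to be Cohen--Macaulay, and all our non-vanishing statements
follow from it.

Section~\ref{sec:recoll} fixes notation, and Section~\ref{sec:level}
constructs the rings of level structures that we need. The spectral sequence
is set up in Section~\ref{sec:KSS}, where we show that its zero line
survives. Relations in the zero line are produced in
Section~\ref{sec:relations}, and in Section~\ref{sec:ann} we prove that there
are no others. Section~\ref{sec:lens} contains the application to lens spaces
and ends with a summary.

\section{Recollections on $MU$ and $BP\br{h}$}\label{sec:recoll}

All spectra are localized at a prime~$p$, and $p=2$ is allowed. We choose
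generators $v_1,v_2,\ldots$ of $BP_*$ which agree with those of Hazewinkel
modulo decomposables. Put $v_0=p$, $I_r=(v_0,\ldots,v_{r-1})$ and
$I=(v_0,v_1,\ldots)$. The $p$-series of the formal group law $F$ satisfies
\begin{equation}\label{eqn:pseries}
[p](z)\equiv v_rz^{p^r}\bmod(I_r,z^{p^r+1}),
\qquad
[p](z)\equiv\sum_{i\geq0}v_iz^{p^i}\bmod I^2.
\end{equation}
Angle brackets denote formal linear combinations. For example,
$\br{ax+by-u}$ stands for $[a](x)+_F[b](y)-_Fu$, where $a,b\in\Z_{(p)}$.
Recall that $\br{x-y}$ is a unit multiple of $x-y$.

We use the module categories of~\cite{EKMM}. If $R$ is a commutative
$\mathbb{S}$-algebra with homotopy in even degrees and $w\in\pi_*R$ is a
non-zero divisor, then $R/w$ has a unital associative product, and so does
any smash product over $R$ of such modules~\cite{St:products}. In particular
$BP\br{h}$, with homotopy $\Z_{(p)}[v_1,\ldots,v_h]$, is an $MU$-ring
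spectrum. For suitable generators, $BP\br{1}$ is the Adams summand $\ell$
of~$ku$.

Fix $A$ as in the Introduction, let $n=m+2$ be its rank, and fix $h\geq n$.
We work over the regular local ring
\[
\Lambda=\Z_{(p)}[[v_1,\ldots,v_h]],
\]
which has dimension $h+1$ and maximal ideal~$I$. The functor
$\Lambda\otimes_{BP\br{h}_*}(-)$ is exact and faithful on graded modules.
Power series variables have degree~$-2$, and a series is \emph{homogeneous}
if all its terms have the same degree.

Let $D$ be a quotient of $\Lambda[[x_1,\ldots,x_r]]$. We write $\fx$ for the
ideal generated by the variables, and $F(D)$ for $\fx$ with the group
law~$F$. Suppose that $W=\prod_{i=1}^t\br{z-\xi_i}$ with $\xi_i\in F(D)$.
By Weierstrass division, every $g\in D[[z]]$ is uniquely of the form
$Wg'+g''$ with $g''$ a polynomial of degree less than~$t$. The quotient $g'$
depends $D$-linearly on~$g$. Passing from $g$ to $g'$ therefore preserves
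membership in any power of~$I$, and it also preserves homogeneity when $W$
and the ideal defining $D$ are homogeneous. If $D$ is a domain, then $g''=0$
exactly when $g$ vanishes at each root of $W$ to at least the same order
as~$W$.

We will need the following standard criterion.

\begin{lem}\label{lem:CM}
Let $S$ be a Noetherian local ring and $\fq=(y_1,\ldots,y_t)$ a proper ideal
such that $S/\fq$ has length at most~$s$. Suppose that $S$ has $s$ distinct
prime ideals $\mathfrak{p}$ with $\dim S/\mathfrak{p}=t$. Then $S/\fq$ has
length~$s$, and $y_1,\ldots,y_t$ is a regular sequence in any order.
\end{lem}
\begin{proof}
The $y_i$ form a system of parameters. Their multiplicity is at least $s$ by
the associativity formula. It is at most the length of $S/\fq$, and equality
implies that $S$ is Cohen--Macaulay. See~\cite[Theorems~14.7, 14.10
and~17.11]{Matsumura}.
\end{proof}

\section{Level structures}\label{sec:level}

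The next result is Drinfeld's construction~\cite{Drinfeld}; see
also~\cite{St:subgroups,St:BPn}. We include a proof because $\Lambda$ is not
a Lubin--Tate ring. We write $B[p]$ for the $p$-torsion subgroup of~$B$.

\begin{prop}\label{prop:level}
Let $B$ be a finite abelian $p$-group of rank $r\leq h$. There are a quotient
$D_B$ of $\Lambda[[x_1,\ldots,x_r]]$ and a monomorphism
$\phi\colon B\to F(D_B)$, taking a basis of $B$ to the $x_i$, such that
\begin{itemize}
\item[(a)] $D_B$ is a regular local ring with regular parameters
$x_1,\ldots,x_r,v_r,\ldots,v_h$, in which $p\neq0$, and
$D_B/\fx=\Lambda/I_r$;
\item[(b)] there is a series $Q_B\in I\,D_B[[z]]$ with
\[
[p](z)=Q_B(z)\prod_{u\in B[p]}\br{z-\phi(u)},
\qquad Q_B(0)\equiv v_r\bmod\fx.
\]
\end{itemize}
For $r<h$ we may take $D_{B\times\Z/p^i}=D_B[[z]]/(Q_B([p^{i-1}](z)))$.
\end{prop}
\begin{proof}
Part (b) follows from the rest. Indeed, the $\phi(u)$ are distinct roots of
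$[p](z)$ in a domain, so the product divides $[p](z)$. The remaining claims
in (b) follow from~\eqref{eqn:pseries}.

Start with $D_0=\Lambda$. Given $D_B$ with $r<h$, put
$g=Q_B([p^{i-1}](z))$ and $D'=D_B[[z]]/(g)$. Since
$g\equiv v_r\bmod(\fx,z)$, the ring $D'$ is regular with the required
parameters, and $D'/(\fx,z)=\Lambda/I_{r+1}$.

Suppose that the prime $g$ divides~$p$. The prime factors of $p$ in $D_B$
remain prime in $D_B[[z]]$, so $g$ is a unit multiple of $g(0)$. Hence $g$
maps to zero in $(\Lambda/I_{r+1})[[z]]$. But $g$ divides $[p^i](z)$, which is
non-zero there because $r+1\leq h$. So $p\neq0$ in~$D'$.

If $\xi\in F(D')$ is a root of $[p]$, then $[p](w)=[p](\br{w-\xi})$ has
derivative a unit multiple of $p$ at $w=\xi$. So all such roots are simple.
The element $[p^{i-1}](z)$ is a root of $Q_B$ in~$D'$. It is therefore killed
by $p$ and does not lie in $\phi(B[p])$. Sending the new generator to $z$
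thus extends $\phi$ to a homomorphism $B\times\Z/p^i\to F(D')$.

It remains to see that $\phi(u)\neq0$ in $D'$ for $0\neq u\in B[p]$. By~(b)
these elements divide~$p$, so this is clear. The extension is thus injective
on $p$-torsion, and hence injective.
\end{proof}

From now on let $V=(\Z/p)^m$ and $D=D_V$, and identify $V$ with its image in
$F(D)$. By construction
\begin{equation}\label{eqn:w}
D=\Lambda[[x_1,\ldots,x_m]]/(w_0,\ldots,w_{m-1}).
\end{equation}
Here $w_t$ is a homogeneous lift of $Q_{(\Z/p)^t}(x_{t+1})$, and its constant
term is congruent to $v_t$ modulo~$I_t$. Put
\[
P_i(z)=Q_V([p^{i-1}](z)),\qquad f_i=P_1\cdots P_i,\qquad
\pi=Q_V(0),\qquad D_i=D[[z]]/(P_i),
\]
with $f_0=1$. In the domain $D_i$ the point $z$ has order $p^i$, and the
subgroup it generates meets $V$ trivially. In particular the $P_i$ are
pairwise non-associate primes of $D[[z]]$. We have
\begin{equation}\label{eqn:Pi}
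P_{i'}\equiv\pi\bmod P_i\qquad(i'>i),
\end{equation}
and $\pi\neq0$ in $D_i$, because $\pi$ divides~$p$. Iterating
Proposition~\ref{prop:level}(b) gives
\begin{equation}\label{eqn:factor}
[p^i](z)=zf_i(z)\prod_{0\leq t<i}\ \prod_{0\neq u\in V}\br{p^tz-u}.
\end{equation}
Consequently,
\begin{equation}\label{eqn:roots}
\xi f_t(\xi)=0\quad\text{if $\xi\in F(D_i)$ is a multiple of $z$ and
$[p^t](\xi)=0$.}
\end{equation}
There are $D$-algebra maps $D_i\to D_{i+1}$ and $D_i\to D_i$ given by
$z\mapsto[p](z)$ and $z\mapsto[-1](z)$. Both induce the identity on
$D_i/\fx=\Lambda/I_{m+1}$.

\section{A K\"unneth spectral sequence for $E_*(BA)$}\label{sec:KSS}

Let $E=BP\br{h-1}$. Embed $A$ factor by factor in the torus $G=(S^1)^n$, and
let $p^{k_1},\ldots,p^{k_n}$ be the orders of its cyclic factors. The
commutative $\mathbb{S}$-algebra $R=F(BG_+,MU)$ has homotopy
$MU_*[[x_1,\ldots,x_n]]$. It acts on $X=E\wedge BG_+$ by cap product, and
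$\pi_*X$ has the $E_*$-basis $\beta_\omega$ dual to the monomials~$x^\omega$.
We abbreviate $x=x_{m+1}$ and $y=x_{m+2}$.

The map $BA\to BG$ is a fibre product of circle bundles with Euler classes
$[p^{k_i}](x_i)$. The Gysin cofibre sequences give
\[
\Sigma^{-n}E\wedge BA_+\simeq X\wedge_RK,
\qquad
K=R/[p^{k_1}](x_1)\wedge_R\cdots\wedge_RR/[p^{k_n}](x_n).
\]
So the K\"unneth spectral sequence of~\cite{EKMM} takes the form
\begin{equation}\label{eqn:KSS}
\mathrm{E}^2_{s,t}=\Tor^{\pi_*R}_{s,t}(\pi_*X,\pi_*K)
\Longrightarrow E_{s+t+n}(BA).
\end{equation}
Its $\mathrm{E}^2$-term is the homology of the Koszul complex of the
$[p^{k_i}](x_i)$ on $\pi_*X$. The zero line is
\[
M=\pi_*X/([p^{k_1}](x_1),\ldots,[p^{k_n}](x_n)).
\]
Up to a shift of degrees, this is the tensor product over $E_*$ of the
modules $\widetilde{E}_*(B\Z/p^{k_i})$. The edge homomorphism is the transfer
of the torus bundle $BA\to BG$. It sends $\beta_0$ to the class of the fibre,
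which is~$\tau$.

The sequence $[p^{k_i}](x_i)$ is not regular on $\pi_*X$, since Euler classes
act locally nilpotently. We remove these factors as follows. Let
$T=\Lambda[[x_1,\ldots,x_n]]$. Call $\br{a_1x_1+\cdots+a_nx_n}\in T$ a
\emph{primitive Euler class} if some $a_i$ is a unit of $\Z_{(p)}$. Define
\[
J=\bigl\{g\in T:\Psi g\in([p^{k_1}](x_1),\ldots,[p^{k_n}](x_n))
\text{ for some product $\Psi$ of primitive Euler classes}\bigr\}
\]
and $S=T/J$. Note that $\Psi g\in J$ implies $g\in J$. By induction,
Proposition~\ref{prop:level}(b) shows that $w_0,\ldots,w_{m-1}\in J$. So $S$
is a quotient of $D[[x,y]]$, and by~\eqref{eqn:factor}
\begin{equation}\label{eqn:f-in-J}
f_k(x)=f_e(y)=0\quad\text{in $S$.}
\end{equation}

\begin{lem}\label{lem:colim}
The ideal $J$ annihilates $\Lambda\otimes M$, and
\[
\Lambda\otimes M\cong\colim_N S/(v_h,x_1^N,\ldots,x_n^N).
\]
The maps in the colimit are multiplication by $x_1\cdots x_n$, and
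$\beta_\omega$ corresponds to $\prod_ix_i^{N-1-\omega_i}$.
\end{lem}
\begin{proof}
The same formula with $T$ in place of $S$ describes $\Lambda\otimes\pi_*X$.
This module is the local cohomology $H^n_{\fx}(T/v_h)$, so it does not depend
on the choice of coordinates. A primitive Euler class belongs to a system of
coordinates, and hence acts surjectively. If $g\in J$ and $\Psi$ is as in the
definition of~$J$, then
$g(\Lambda\otimes M)=g\Psi(\Lambda\otimes M)=0$. Both statements follow.
\end{proof}

\begin{prop}\label{prop:edge}
The edge homomorphism $M\to E_{*+n}(BA)$ is injective.
\end{prop}
\begin{proof}
Write $K=K'\wedge_RK''$, where $K'$ consists of the first $m$ factors. Lift
the $w_t$ to $\pi_*R$ and put
$\mathcal{D}=R/w_0\wedge_R\cdots\wedge_RR/w_{m-1}$. Let $R_E=F(BG_+,E)$. For
$i\leq m$ the series $[p](x_i)$ lies in the ideal $(w_0,\ldots,w_{m-1})$ of
$\pi_*R_E$. It therefore vanishes in the $R$-ring spectrum
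$R_E\wedge_R\mathcal{D}$, so the unit extends over $R/[p](x_i)$. Multiplying
these extensions gives a map $K'\to R_E\wedge_R\mathcal{D}$. Together with the
cap product $X\wedge_RR_E\to X$, this yields a map under~$X$,
\[
X\wedge_RK\lra(X\wedge_R\mathcal{D})\wedge_RK''.
\]

Filter $\pi_*X$ by $|\omega|=\sum\omega_i$. The quotients are free over $E_*$,
and the $w_t$ act on them through their constant terms, which form a regular
sequence. Hence $w_0,\ldots,w_{m-1}$ is regular on $\pi_*X$, and
$\pi_*(X\wedge_R\mathcal{D})=\pi_*X/(w_0,\ldots,w_{m-1})$ lies in even
degrees. The K\"unneth spectral sequence of
$(X\wedge_R\mathcal{D})\wedge_RK''$ is thus concentrated in $0\leq s\leq2$
and even~$t$, and it collapses. Its zero line is
\[
\pi_*X/(w_0,\ldots,w_{m-1},[p^k](x),[p^e](y)),
\]
which equals $M$ by Lemma~\ref{lem:colim}. So the edge homomorphism
of~\eqref{eqn:KSS} remains injective even after composition with the map
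above.
\end{proof}

\section{Relations in the zero line}\label{sec:relations}

We now construct elements of $J$ whose constant terms are the $\epsilon_j$.
The basic step replaces $x$ by $[p](x)$ in a known relation, and then divides
out Euler classes. The group changes along the way, so $k$ and $e$ are allowed
to vary until Lemma~\ref{lem:constant}. For $d\geq-1$ and $j\geq1$ put
\[
\nu(d,j)=(d+1)p^{j-1}+2\,\frac{p^{j-1}-1}{p-1}.
\]
Then
\begin{equation}\label{eqn:nu}
\nu(-1,1)=0,\qquad\nu(d+1,j)=\nu(d,j)+p^{j-1},\qquad\nu(-1,j+1)=\nu(1,j).
\end{equation}
We keep track of our series by evaluating them at the points
\[
\gamma_{-1,j}=(\br{-pz},z)\in F(D_j)^2,
\qquad
\gamma_{d,j}=(\br{-z},\br{p^dz})\in F(D_{j+d})^2\quad(d\geq0).
\]

\begin{defn}\label{defn:relation}
Let $1\leq j\leq e$ and $d\geq-1$. A \emph{relation of type $(d,e,j)$} is a
triple $(r,C,C')$. Here $r\in D[[x,y]]$ is homogeneous, $C$ and $C'$ are
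finite subsets of $\Z_{(p)}$ containing~$0$, and $C$ is a set of
representatives modulo~$p^{j-1}$. We require the following.
\begin{itemize}
\item[(a)] For some product $\Omega$ of classes $\br{ax+by+u}$ with
$0\neq u\in V$,
\[
\Omega\cdot\prod_{c\in C}\br{x-pcy}\cdot\prod_{c\in C'}\br{y-cx}\cdot r
\ \in\ (xf_{e+d}(x),\,yf_e(y)).
\]
\item[(b)] $r\in I^{e-j+\nu(d,j)}D[[x,y]]$.
\item[(c)] $r(\gamma_{d,j})=\pi^{e-j}g$, where
$g\equiv v_{m+1}^{\nu(d,j)}\bmod\fx$.
\end{itemize}
\end{defn}

Let $U_j=\{c^{-1}:0<c<p^j,\ p\nmid c\}$.

\begin{lem}\label{lem:step}
If $(r,C,C')$ is a relation of type $(d,e,j)$, then there is a relation of
type $(d+1,e,j)$ of the form
\[
(r^+,\ \{0,1,\ldots,p^{j-1}-1\},\ pC'\cup U_j).
\]
\end{lem}
\begin{proof}
Put
\[
H=r([p](x),y)\prod_{c\in C}\br{px-pcy},
\qquad
W=\prod_{0\leq c<p^j}\ \prod_{u\in V}\br{x-cy-u}.
\]
Regard these as series in $x$ over $D[[y]]$, and let $r^+$ be the Weierstrass
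quotient of $H$ by~$W$. Each of the $p^{j-1}$ factors $\br{px-pcy}$ has
coefficients in~$I$, so $r^+$ satisfies~(b). We claim that
\begin{equation}\label{eqn:divisible}
H\equiv Wr^+\bmod f_e(y).
\end{equation}
It suffices to show that the remainder vanishes modulo each prime $P_i(y)$
with $1\leq i\leq e$. So we work over the domain $D_i$, in which $y$ has
order~$p^i$. Let $\xi=\br{c_0y+u}$ be a root of~$W$.

If $i\leq j$, then $\xi$ has multiplicity $p^{j-i}$ as a root of~$W$. The
factor $\br{px-pcy}$ vanishes at $\xi$ whenever $c\equiv c_0\bmod p^{i-1}$,
and there are $p^{j-i}$ such elements $c\in C$.

If $i>j$, then $\xi$ is a simple root of~$W$. Evaluate (a) at the point
$([p](\xi),y)=(\br{pc_0y},y)$. The first coordinate is killed by $p^{e-1}$,
hence by $p^{e+d}$. So both generators of the ideal in (a) vanish,
by~\eqref{eqn:roots}. The factors of $\Omega$ do not vanish, since no non-zero
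element of $V$ is a multiple of~$y$. The factors indexed by $C'$ become unit
multiples of~$y$. What is left of the product is $H(\xi)$, so $H(\xi)=0$.
This proves~\eqref{eqn:divisible}.

Now substitute $[p](x)$ for $x$ in~(a). The series
$[p](x)f_{e+d}([p](x))$ is a multiple of $xf_{e+d+1}(x)$, so we obtain
\[
\Omega([p](x),y)\cdot\prod_{c\in C'}\br{y-pcx}\cdot H
\ \in\ (xf_{e+d+1}(x),\,yf_e(y)).
\]
As $0\in C'$, one of the factors in front of $H$ is~$y$.
By~\eqref{eqn:divisible} we may therefore replace $H$ by $Wr^+$. We sort the
factors of $W$ into three groups. Those with $u\neq0$ are absorbed
in~$\Omega$. Those with $u=0$ and $p\mid c$ are the $\br{x-pc'y}$ with
$0\leq c'<p^{j-1}$. The rest are unit multiples of the $\br{y-c'x}$ with
$c'\in U_j$. This proves (a) for~$r^+$.

For (c), work over $D_j$ and put $Q=Q_{V\times\Z/p^j}$. Applying
Proposition~\ref{prop:level}(b) to each factor gives
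$\prod_{c\in C}\br{px-pcy}=W\prod_{c\in C}Q(\br{x-cy})$. Hence
\[
r^+\equiv r([p](x),y)\prod_{c\in C}Q(\br{x-cy})\bmod P_j(y).
\]
The second coordinate of $\gamma_{d+1,j}$ is a root of $P_j$, so we can
evaluate this congruence at $\gamma_{d+1,j}$. The map
$(x,y)\mapsto([p](x),y)$ takes $\gamma_{0,j}$ to $\gamma_{-1,j}$. For
$d\geq0$ it takes $\gamma_{d+1,j}$ to the image of $\gamma_{d,j}$ under
$D_{j+d}\to D_{j+d+1}$. Each of the $p^{j-1}$ factors $Q(\br{x-cy})$ becomes
congruent to $v_{m+1}$ modulo~$\fx$. Now (c) follows from~\eqref{eqn:nu}.
\end{proof}

To increase $j$ we take two such steps and then interchange the variables.

\begin{lem}\label{lem:start}
For $1\leq j\leq e$ there is a relation $(r,C,C')$ of type $(-1,e,j)$ in which
$C'$ is also a set of representatives modulo $p^{j-1}$.
\end{lem}
\begin{proof}
For $j=1$ take $r=f_{e-1}(x)$, $C=C'=\{0\}$ and $\Omega=1$. The first
coordinate of $\gamma_{-1,1}$ is zero, so $r(\gamma_{-1,1})=\pi^{e-1}$, as
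required.

Given such a relation of type $(-1,e,j)$, apply Lemma~\ref{lem:step} twice.
The set $C''=pC'\cup U_j$ is a set of representatives modulo~$p^j$. We obtain
a series $r$ belonging to a relation of type $(1,e,j)$, for which (a) reads
\[
\Omega\cdot\prod_{0\leq c<p^j}\br{x-cy}\cdot\prod_{c\in C''}\br{y-pcx}\cdot r
\ \in\ (xf_{e+1}(x),\,yf_e(y)).
\]
Then $(r(y,x),\,C'',\,\{0,\ldots,p^j-1\})$ satisfies (a) for the type
$(-1,e+1,j+1)$. It satisfies (b) by~\eqref{eqn:nu}. Interchanging the
coordinates of $\gamma_{1,j}$ and applying the automorphism
$z\mapsto[-1](z)$ of $D_{j+1}$ gives $\gamma_{-1,j+1}$, so (c) holds as well.
\end{proof}

We return to our fixed group. Put $d=k-e\geq0$, so that $\nu_j=\nu(d,j)$ for
$j\geq1$. Let $o_j=e-j+\nu_j$, the $I$-adic order of~$\epsilon_j$.

\begin{lem}\label{lem:constant}
For $1\leq j\leq e$ there is a homogeneous element of $J\cap I^{o_j}T$ whose
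constant term is congruent to $\epsilon_j$ modulo $(I_m,v_m^{e-j+1})$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:step} $d+1$ times to the relation of
Lemma~\ref{lem:start}, and call the result $(r,C,C')$. All the factors in
front of $r$ in (a) are images of primitive Euler classes. So $r$ vanishes in
$S$, by~\eqref{eqn:f-in-J}. By (b) it has a homogeneous lift in
$J\cap I^{o_j}T$.

To find the constant term, consider
\[
\rho(z)=r(\br{-z},\br{p^dz})\in D[[z]].
\]
Let $j+d<i\leq k$, and evaluate (a) at $(\br{-z},\br{p^dz})\in F(D_i)^2$. The
generators of the ideal vanish by~\eqref{eqn:roots}. As before, $\Omega$ and
the factors indexed by $C$ do not vanish. The factor indexed by $c\in C'$
becomes $[p^d+c](z)$. The elements of $C'$ of $p$-adic valuation $d$ are those
of $p^dU_j$, and no element of $U_j$ is congruent to $-1$ modulo $p^{j+1}$.
Hence $p^d+c\not\equiv0\bmod p^i$, and these factors do not vanish either.
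We conclude that $P_i$ divides $\rho$ for all such~$i$, so
\[
\rho=P_{j+d+1}\cdots P_k\cdot\rho'
\]
for some $\rho'\in D[[z]]$. There are $e-j$ factors $P_i$ here.
By~\eqref{eqn:Pi} we have $\rho=\pi^{e-j}\rho'$ in the domain $D_{j+d}$.
Comparison with (c) shows that $\rho'$ maps to $v_{m+1}^{\nu_j}$ in
$D_{j+d}/\fx=\Lambda/I_{m+1}$. Since $r(0,0)=\pi^{e-j}\rho'(0)$, and $\pi$
maps to $v_m$ in $D/\fx=\Lambda/I_m$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:relations}
For $0\leq j\leq e$ there is an element $r_j\in J\cap I^{o_j}T$ whose constant
term is congruent to $\epsilon_j$ modulo~$I_m$.
\end{prop}
\begin{proof}
For $r_0$ take a lift of $f_e(y)$. Suppose that $r_0,\ldots,r_{j-1}$ have been
found, and take the element given by Lemma~\ref{lem:constant}. Modulo $I_m$,
its constant term differs from $\epsilon_j$ by a sum of unit multiples of
monomials
\[
\mu=v_m^{e-j+t}\,v_{m+1}^b\,\mu'\qquad(t\geq1),
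\]
where $\mu'$ is a product of $a\geq0$ factors $v_i$ with $i\geq m+2$. Each
$\mu$ lies in $I^{o_j}$, which gives $\nu_j-b\leq t+a$. Each $\mu$ also has
the same degree as $\epsilon_j$. As $|v_i|\geq2|v_{m+1}|$ for $i\geq m+2$,
this gives $2a\leq\nu_j-b$. Together these inequalities yield
$b\geq\nu_j-2t$.

If $t\geq j$, then $\epsilon_0$ divides~$\mu$. If $t<j$, then $\epsilon_{j-t}$
divides $\mu$, because $\nu_{i+1}-\nu_i\geq2$ for $i\geq1$. In both cases we
can remove $\mu$ by subtracting a multiple of $(\mu/\epsilon_i)r_i$ for some
$i<j$. This element lies in $J\cap I^{o_j}T$.
\end{proof}

\section{The annihilator of the toral class}\label{sec:ann}

The ring $\Lambda/(\fa,v_n,\ldots,v_h)$ has one composition factor for each
monomial $v_m^{e-j}v_{m+1}^b$ with $1\leq j\leq e$ and $0\leq b<\nu_j$. Its
length is therefore
\begin{equation}\label{eqn:count}
s=\sum_{j=1}^e\nu_j=\sum_{i=0}^{e-1}(k+e-2i-1)p^i
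=\sum_{a=0}^{k-1}\sum_{b=0}^{e-1}p^{\min(a,b)}.
\end{equation}
This is the number of subgroups of $pA\cong\Z/p^{k-1}\times\Z/p^{e-1}$.
Indeed, a subgroup is specified by its intersection with the first factor, of
index $p^a$ say, its projection to the second factor, of order $p^b$ say, and
an arbitrary homomorphism $\Z/p^b\to\Z/p^a$.

\begin{prop}\label{prop:CM}
The sequence $x_1,\ldots,x_n,v_n,\ldots,v_h$ is regular on $S$ in any order,
and $S/\fx=\Lambda/\fa$.
\end{prop}
\begin{proof}
Let $\fq$ be the ideal generated by these $h+1$ elements. By~\eqref{eqn:w} and
Proposition~\ref{prop:relations} there is a surjection
$\Lambda/\fa\to S/\fx$. So $S/\fq$ has length at most~$s$.

Let $A^*$ be the character group of $A$, with its basis
$\chi_1,\ldots,\chi_n$. For each subgroup $L\subseteq pA^*$ the group
$B=A^*/L$ has rank~$n$. The assignment $x_i\mapsto\phi(\chi_i)$ defines a
surjection $T\to D_B$ which kills each $[p^{k_i}](x_i)$. Since
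$L\subseteq pA^*$ and $\phi$ is injective, no primitive Euler class maps to
zero. As $D_B$ is a domain, the surjection factors through~$S$.

The kernel of $S\to D_B$ is a prime ideal with quotient of dimension $h+1$.
It determines~$L$, because it contains $\br{\sum a_ix_i}$ exactly when
$\sum a_i\chi_i\in L$. By~\eqref{eqn:count} we have found $s$ such primes.
Lemma~\ref{lem:CM} now shows that the sequence is regular and that $S/\fq$ has
length~$s$.

The surjection $\Lambda/\fa\to S/\fx$ is thus an isomorphism modulo
$(v_n,\ldots,v_h)$, and this sequence is regular on the target. So the kernel
vanishes modulo $(v_n,\ldots,v_h)$, and it is zero by Nakayama's lemma.
\end{proof}

\begin{thm}\label{thm:main}
Let $p$ be any prime and $A=(\Z/p)^m\times\Z/p^k\times\Z/p^e$, with $m\geq0$
and $k\geq e\geq1$. Let $E$ be $MU_{(p)}$, $BP$, or $BP\br{i}$ with
$i\geq m+1$. Then the annihilator of the toral class in $E_*(BA)$ is the ideal
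$\fa E_*$, with $\fa$ as in~\eqref{eqn:ideal}.

Moreover, the tensor product over $E_*$ of the modules
$\widetilde{E}_*(B\Z/p^{k_t})$, $1\leq t\leq n$, embeds in $E_*(BA)$. When it
is filtered by $|\omega|$, its associated graded module is free over
$E_*/\fa$ on the classes~$\beta_\omega$.
\end{thm}
\begin{proof}
First let $E=BP\br{i}$, and take $h=i+1$. By Proposition~\ref{prop:CM} the
sequence $x_1,\ldots,x_n$ is regular on $S/v_h$, with quotient
$\Lambda/(\fa,v_h)$. Hence the maps in the colimit of Lemma~\ref{lem:colim}
are injective, and
\[
\gr_{\fx}\bigl(S/(v_h,x_1^N,\ldots,x_n^N)\bigr)
=\bigl(\Lambda/(\fa,v_h)\bigr)[x_1,\ldots,x_n]/(x_1^N,\ldots,x_n^N).
\]
So the associated graded module of $\Lambda\otimes M$ is free over
$\Lambda/(\fa,v_h)$ on the~$\beta_\omega$. Tensoring with $\Lambda$ is exact
and faithful on graded modules, so the corresponding statement holds for~$M$.
In particular the annihilator of $\beta_0\in M$ is $\fa E_*$.
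Proposition~\ref{prop:edge} completes the proof in this case.

In any given range of degrees, $BP$ agrees with $BP\br{i}$ for large~$i$.
Finally, $MU_{(p)}$-homology is obtained from $BP$-homology by a free
extension of scalars.
\end{proof}

In the same way, $p$-local $ku$-homology is a free extension of
$\ell$-homology. If $v$ denotes the Bott class, then $v_1$ is a unit multiple
of $v^{p-1}$.

\begin{cor}\label{cor:ku}
The annihilator of the toral class in $ku_*(B(\Z/p^k\times\Z/p^e))$ is
generated by the elements $p^{e-j}v^{(p-1)\nu_j}$ with $0\leq j\leq e$. For
$p=2$ these are
\[
2^e\quad\text{and}\quad2^{e-j}v^{(k-e+3)2^{j-1}-2}\quad(1\leq j\leq e).
\]
\end{cor}

\begin{ex}
For $\Z/p^2\times\Z/p^2$ we recover Nakos' ideal $(p^2,pv_1,v_1^{p+2})$. For
$\Z/p^3\times\Z/p^3$ the annihilator is
$(p^3,\,p^2v_1,\,pv_1^{p+2},\,v_1^{p^2+2p+2})$, and for
$\Z/p\times\Z/p^2\times\Z/p^2$ it is $(p,\,v_1^2,\,v_1v_2,\,v_2^{p+2})$.
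\end{ex}

\section{Biequivariant maps and lens spaces}\label{sec:lens}

In this section $p=2$, $m=0$, $k=e$ and $h=2$. Thus $S$ is a quotient of
$\Lambda[[x,y]]$, and Proposition~\ref{prop:CM} gives
\begin{equation}\label{eqn:gr}
\gr_{\fx}S=(\Lambda/\fa)[x,y].
\end{equation}
Put $\Delta=xy(x-y)$. For $e=1$, the principle that a factor $2$ may be
exchanged for a factor $v_2\Delta$ underlies the calculation in~\cite{Davis}.
We establish a version of it for all~$e$.

\begin{lem}\label{lem:cancel}
For every $t\geq1$, the elements $x$, $y$ and $x-y$ are non-zero divisors on
$S/I^tS$.
\end{lem}
\begin{proof}
We first show that $I^tS\cap\fx^aS=I^t\fx^aS$, by induction on~$a$. Let
$w\in I^t\fx^aS\cap\fx^{a+1}S$. Modulo $I^t\fx^{a+1}S$, it is a form of degree
$a$ in $x,y$ with coefficients in $I^t\subseteq\Lambda$. By~\eqref{eqn:gr}
these coefficients also lie in~$\fa$. Both ideals are generated by monomials
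in the regular parameters $2,v_1,v_2$, so
\[
\fa\cap I^t=\sum_jI^{\max(t-o_j,0)}\epsilon_j.
\]
By Proposition~\ref{prop:relations}, the image of $\epsilon_j$ in $S$ lies in
$I^{o_j}\fx S$. Hence $w\in I^t\fx^{a+1}S$.

It follows that $\gr_{\fx}(S/I^tS)=(\Lambda/(\fa+I^t))[x,y]$. The three
elements are non-zero divisors on this ring, and the $\fx$-adic filtration of
$S/I^tS$ is separated.
\end{proof}

\begin{lem}\label{lem:rho}
For every $t\geq0$ there is a unique $\rho_t\in S$ with
$2^{e-1+t}=\Delta^t\rho_t$. We have $2\rho_t=\Delta\rho_{t+1}$ and
$\rho_t\notin\fx S$.
\end{lem}
\begin{proof}
Consider the subring $\Lambda[[z]]/(f_e)$ of $D_1\times\cdots\times D_e$. It
contains the ideal generated by $f_e/P_i$ in the $i$-th factor. Here $\pi=2$,
so~\eqref{eqn:Pi} shows that $P_{i'}$ divides $2$ in $D_i$ whenever $i'\neq i$.
The subring therefore contains $2^{e-1}(D_1\times\cdots\times D_e)$. Since $z$
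divides $2$ in every $D_i$, we see that $z^t$ divides $2^{e-1+t}$ in
$\Lambda[[z]]/(f_e)$.

Each of $x$, $y$ and $\br{x-y}$ is a primitive Euler class killed by $[2^e]$
in~$S$, and so is a root of $f_e$ there. Thus $x^t$, $y^t$ and $(x-y)^t$ all
divide $2^{e-1+t}$ in~$S$. Any two of these three elements form a regular
sequence when $t\geq1$, so $\Delta^t$ divides $2^{e-1+t}$. Uniqueness and the
equation $2\rho_t=\Delta\rho_{t+1}$ hold because $\Delta$ is a non-zero
divisor.

By~\eqref{eqn:pseries},
\[
f_e(z)\equiv2^{e-1}(2+v_1z+v_2z^3)\bmod I^{e+1}.
\]
Subtract the equations $f_e(x)=0$ and $f_e(y)=0$, and cancel $x-y$ using
Lemma~\ref{lem:cancel}. This gives
$2^{e-1}(v_1+v_2(x^2+xy+y^2))\equiv0\bmod I^{e+1}S$. Substituting back into
$f_e(x)=0$, we get $2^e\equiv2^{e-1}v_2\Delta\bmod I^{e+1}S$. By induction,
\[
2^{e-1+t}\equiv2^{e-1}v_2^t\Delta^t\bmod I^{e+t}S.
\]
Cancelling $\Delta^t$ shows that $\rho_t\equiv2^{e-1}v_2^t\bmod I^{e+t}S$. The
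monomial $2^{e-1}v_2^t$ does not lie in $\fa+I^{e+t}$, so $\rho_t$ is non-zero
in $S/\fx=\Lambda/\fa$.
\end{proof}

Let $Y=S^{2N+1}/(\Z/2^e)$ be the standard lens space, with its canonical line
bundle~$\lambda$, and put $\fn=(x^{N+1},y^{N+1})$. The space $Y\times Y$ is a
fibre product of two circle bundles over $\mathbb{C}P^N\times\mathbb{C}P^N$.
As in Section~\ref{sec:KSS}, there is a K\"unneth spectral sequence converging
to $BP\br{2}^*(Y\times Y)$. It has three columns and lies in even internal
degrees, so it collapses. Its zero line gives an inclusion
\begin{equation}\label{eqn:lens}
BP\br{2}^*[x,y]/(\fn,[2^e](x),[2^e](y))\subseteq BP\br{2}^*(Y\times Y).
\end{equation}
The ring on the left maps to $S/\fn S$.

\begin{prop}\label{prop:criterion}
Let $\xi\in\Z[x,y]/\fn$ be a form. Suppose that for some $t\geq0$ the element
$\Delta^t\xi$ is not divisible by $2^{e+t}$ in $\Z[x,y]/\fn$. Then $\xi$ is
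non-zero in $BP\br{2}^*(Y\times Y)$.
\end{prop}
\begin{proof}
By~\eqref{eqn:lens} it suffices to show that $\xi\neq0$ in $S/\fn S$. The
associated graded ring of $S/\fn S$ is $(\Lambda/\fa)[x,y]/\fn$. Choose $t$
minimal. If $t=0$ we are done, since $\fa\cap\Z=(2^e)$.

Otherwise write $\Delta^i\xi=2^{e+i}\xi_i$ for $0\leq i<t$, in the
torsion-free ring $\Z[x,y]/\fn$. Then $\Delta\xi_{i-1}=2\xi_i$ for $0<i<t$,
while the form $\Delta\xi_{t-1}$ has an odd coefficient. In $S/\fn S$,
Lemma~\ref{lem:rho} gives $\xi=2^e\xi_0=\rho_1\Delta\xi_0$ and
\[
\rho_i\Delta\xi_{i-1}=2\rho_i\xi_i=\rho_{i+1}\Delta\xi_i\qquad(0<i<t).
\]
Hence $\xi=\rho_t\Delta\xi_{t-1}$. The leading term of this element is the
product of a non-zero element of $\Lambda/\fa$ with a form having an odd
coefficient. It is therefore non-zero.
\end{proof}

Recall that a map $f\colon S^{2N+1}\times S^{2N+1}\to S^{2l+1}$ is
\emph{$\Z/2^e$-biequivariant} if
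$f(\zeta a,a')=f(a,\zeta a')=\zeta f(a,a')$ whenever $\zeta^{2^e}=1$. The
topological complexity $\TC(Y)$ is the least $t$ such that $Y\times Y$ is
covered by $t+1$ open sets on which the free path fibration has sections. The
connection between these two notions is due to Gonz\'alez~\cite{Gonzalez}.

\begin{thm}\label{thm:lens}
Let $1\leq e\leq\alpha(q)$ and $N=q+\alpha(q)-e$. Then
\[
b(N,e)\geq2q-\alpha(q)+e-1
\qquad\text{and}\qquad
\TC(Y)\geq2(2q-\alpha(q)+e-1).
\]
\end{thm}
\begin{proof}
Put $t=\alpha(q)-e$ and $l=2q-1-t$. In
\[
\Delta^t(x-y)^l=(xy)^t(x-y)^{2q-1}
\]
the coefficient of $x^Ny^{N-1}$ is $\pm\binom{2q-1}{q}$. Its $2$-adic
valuation is $\alpha(q)-1=e+t-1$. By Proposition~\ref{prop:criterion}, the
Euler class $\br{x-y}$ of $\lambda\otimes\bar\lambda$ has non-zero $l$-th
power in $BP\br{2}^*(Y\times Y)$.

Suppose that there is a biequivariant map to $S^{2l'+1}$. After complex
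conjugation in the second variable, it induces a map
$Y\times Y\to S^{2l'+1}/(\Z/2^e)$ which pulls $\lambda$ back to
$\lambda\otimes\bar\lambda$. Then $\br{x-y}^{l'+1}=0$, so $l'\geq l$.

The free path fibration factors through the covering
$(S^{2N+1}\times S^{2N+1})/(\Z/2^e)\to Y\times Y$, whose associated line bundle
is $\lambda\otimes\bar\lambda$. This covering is therefore trivial on each of
$\TC(Y)+1$ open sets. Its classifying map then factors through the quotient of
the $(\TC(Y)+1)$-fold join of $\Z/2^e$, a complex of dimension $\TC(Y)$. As
$BP\br{2}$ is connective and $\br{x-y}^l\neq0$, we obtain $\TC(Y)\geq2l$.
\end{proof}

\subsection*{Summary}
For $A=(\Z/p)^m\times\Z/p^k\times\Z/p^e$ we have shown the following.
\begin{itemize}
\item The zero line of~\eqref{eqn:KSS} survives. It is built from copies of
$E_*/\fa$, and $\fa$ is the annihilator of the toral class.
\item The colength of $\fa$ in $\Z_{(p)}[v_1,\ldots,v_{n-1}]$ is the number of
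subgroups of~$pA$.
\item In rank two, the same elements generate the annihilator in complex
bordism and in connective $K$-theory. For $\Z/2^e\times\Z/2^e$, the structure
of $S$ gives the bounds of Theorem~\ref{thm:lens}.
\end{itemize}
The ring $S$ and the primes used in Proposition~\ref{prop:CM} make sense for
every finite abelian $p$-group. However, the recursion of
Section~\ref{sec:relations} handles only two factors of order greater
than~$p$. We do not know whether the formula for the colength persists when
$pA$ has rank three or more.

\end{document}
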